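\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}_2}
\newcommand{\Pw}{\mathbf{P}_{\omega^\perp}}
\newcommand{\gw}{\nabla_\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[General Vicsek models: a short proof]{A short proof of the Cauchy theory and of the mean-field limit for general kinetic Vicsek models}
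\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short, self-contained proof of the well-posedness theorem of Briant, Diez and Merino-Aceituno for kinetic Vicsek equations with nonlinear viscosity, nonlinear friction and a normalisation that is singular at zero flux. We truncate the quotient of the friction by the flux, solve the truncated equation for all times by one Picard iteration, and remove the truncation by continuity in time. The differential inequality for the flux, on which the original proof rests, is not needed. The original continuation criterion has to be corrected when friction and flux vanish together, as we show by an example. In the second part we prove the accompanying mean-field limit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

The Vicsek model \cite{Vic} describes agents that travel at a fixed speed and turn, up to noise, towards the mean orientation of their neighbours. In the continuous-time version of Degond and Motsch \cite{DM} this orientation is the direction $J/|J|$ of a local flux $J$, so the dynamics is singular where $J=0$. Briant, Diez and Merino-Aceituno \cite{BDM} proved that the kinetic equation is nevertheless locally well posed for a large class of such models, and they derived it from a particle system. We obtain their theorem by a shorter argument.

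\subsection{Particular case: constant viscosity and friction}

Let $\Omega$ be $\T^d$ or $\R^d$, let $Q=\Omega\times\Sp$, and write $z=(x,\omega)$ and $\Pw=\mathrm{Id}-\omega\otimes\omega$. A kernel $K$ with values in $\R^d$ defines the flux of a density or measure $g$ on $Q$:
\[
J[g](t,z)=\int_Q K(t,z,z_*)\,g(dz_*).
\]
The usual choice is $K=k(|x-x_*|)\,\omega_*$. Given constants $c,\sigma>0$ and $\nu\in\R$, with $\nu<0$ for alignment, $N$ agents $Z^i=(X^i,V^i)$ with empirical measure $\mu^N_t=\frac1N\sum_i\delta_{Z^i_t}$ follow
\begin{equation}\label{eq:classicalSDE}
dX^i=cV^i\,dt,\qquad
dV^i=-\nu\,\mathbf P_{(V^i)^\perp}\frac{J[\mu^N_t]}{|J[\mu^N_t]|}(t,Z^i)\,dt+\sqrt{2\sigma}\,\mathbf P_{(V^i)^\perp}\circ dB^i,
\end{equation}
where the $B^i$ are independent Brownian motions in $\R^d$. The corresponding kinetic equation is
\begin{equation}\label{eq:classical}
\partial_tf+c\,\omega\cdot\nabla_xf=\sigma\Delta_\omega f+\nu\,\gw\cdot\Big(f\,\Pw\frac{J[f]}{|J[f]|}\Big).
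\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{BDM}}]\label{th:intro}
Let $K$ be bounded and Lipschitz, let $p\in[2,\infty]$, and let $f_0\in L^p(Q)$ be a probability density with $\inf_Q|J[f_0](0,\cdot)|>0$. There are $T,\eps>0$ with the following properties. Equation \eqref{eq:classical} has a unique weak solution $f$ on $[0,T]$ with datum $f_0$, and it is bounded in $L^p$. If $|J|$ is replaced by $\max(|J|,\eps)$ in \eqref{eq:classicalSDE} and the agents start independently with law $f_0$, then $\mu^N_t\to f(t)$ weakly, uniformly on $[0,T]$, in probability. With probability tending to one, these agents follow the unmodified dynamics \eqref{eq:classicalSDE} on $[0,T]$.
\end{theorem}

Unit mass is no restriction here, because \eqref{eq:classical} is invariant under $f\mapsto\lambda f$ for $\lambda>0$.

Without the normalisation, well-posedness and the mean-field limit are due to Bolley, Ca\~nizo and Carrillo \cite{BCC}, and Briant and Meunier \cite{BM} later treated other non-normalised interactions. With the normalisation, Gamba and Kang \cite{GK} studied solutions whose flux is assumed not to vanish, and Figalli, Kang and Morales \cite{FKM} solved the spatially homogeneous problem. For the general model of Section \ref{sec:results}, where $\sigma$ and $\nu$ depend on $f$, we know of no proof other than that of \cite{BDM}.

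\subsection{Aims of the paper}

The Cauchy theory of \cite{BDM} starts from energy estimates for a linear equation and then takes three steps:
\begin{itemize}
\item[(1)] a differential inequality bounds from below the flux of every linear solution;
\item[(2)] this bound yields an invariant set on which the solution map contracts for short times;
\item[(3)] the construction is restarted to reach the maximal time.
\end{itemize}
We keep the linear estimates, which we prove in full, and dispense with these three steps. After a truncation the nonlinearity is Lipschitz, so the iteration converges on any time interval, whether or not the flux of an iterate vanishes. The flux is examined only along the fixed point, where its continuity is enough. As a by-product we do not need the derivatives of $K$ in $z_*$ and of $\sigma$ in $\omega$ that step (1) uses \cite[Proposition 3.5]{BDM}.

The tools are classical. Truncating and stopping is the usual localisation for ordinary and stochastic differential equations. Regularised normalisations appear in \cite{GK,FKM}, where they are removed by compactness. They also appear in the particle part of \cite{BDM}, where the regularised equation is solved as a consequence of the singular theory. We reverse that order, and we truncate $\nu/|J|$ rather than $1/|J|$. The linear theory follows Lions \cite{Lio} and Degond \cite[Appendix A]{Deg}. For the particles we use Sznitman's coupling \cite{Szn,Car}, as \cite{BCC,BDM} do, and we take from \cite{BDM} the use of the law of large numbers on path space. We claim no new method for that part.

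\subsection{Structure of the paper}

Section \ref{sec:results} states the general results. The Cauchy theory is proved in Section \ref{sec:kinetic} and the mean-field limit in Section \ref{sec:particles}. The Appendix lists the textbook facts we use. No result of \cite{BDM} enters the proofs.

\section{Main results and strategy}\label{sec:results}

\subsection{Functional framework and notations}

We write $\norm{\cdot}_p$ for the norm of $L^p(Q)$. Suprema and infima over $Q$ are essential ones. Set $\cT=\partial_t+c\,\omega\cdot\nabla_x$ and, for a fixed $\alpha\in[0,1]$, set $|J|_\alpha=\alpha+(1-\alpha)|J|$. The general equation is
\begin{equation}\label{eq:V}
\cT f=\gw\cdot\big(\sigma(f)\gw f+\nu(f)\,f\,\Pw\Psi[f]\big),\qquad \Psi[f]=\frac{J[f]}{|J[f]|_\alpha},\qquad f(0)=f_0 .
\end{equation}
Where $|J|_\alpha=0$ we allow $\Psi$ to be any measurable choice of vectors of length at most one. The results hold for every such convention. In all cases
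\begin{equation}\label{eq:Psi}
J=|J|_\alpha\Psi\qquad\text{and}\qquad|\Psi|\leq\max(1,|J|).
\end{equation}
As in \cite[Theorem 3.1]{BDM} we work in
\[
Y_T=\big\{u\in L^2(0,T;\cV):\ \cT u\in L^2(0,T;\cV')\big\},\qquad \cV=L^2_xH^1_\omega .
\]
Lemma \ref{lem:chain} shows that $Y_T\subset C([0,T];L^2)$. A \emph{weak solution} on $[0,T]$ is an element of $Y_T$ for which the coefficients are defined, which takes the initial value, and which satisfies the equation in distributions.

The hypotheses for the Cauchy theory are the following.
\begin{itemize}
\item[(H1)] $K$ is bounded, uniformly Lipschitz in $t$ and $\omega$, and $\sup_{t,z}\norm{K(t,z,\cdot)}_2<\infty$.
\item[(H2)] For every $t>0$ and all $g,h\in L^2((0,t)\times Q)$,
\[
0<\sigma_0\leq\sigma(g)\leq\sigma_\infty,\qquad
\norm{\sigma(g)-\sigma(h)}_{L^\infty((0,t)\times Q)}\leq\sigma_{\rm lip}\norm{g-h}_{L^2((0,t)\times Q)} .
\]
It is understood that $\sigma(g)$ on $(0,t)$ depends only on $g$ on $(0,t)$.
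\item[(H3)] $\nu(f)(t)=\nu(f(t))$, and for all $g,h\in L^2(Q)$,
\[
\norm{\nu(g)}_{L^\infty_xW^{1,\infty}_\omega}\leq\nu_\infty,\qquad\norm{\nu(g)-\nu(h)}_\infty\leq\nu_{\rm lip}\norm{g-h}_2 .
\]
\end{itemize}
These are the hypotheses of \cite{BDM}, except that $K$ is there Lipschitz in all variables and $W^{2,\infty}$ in $\omega_*$. We use regularity in $\omega$ only for the $L^\infty$ bound. From (H1) we have at once
\begin{equation}\label{eq:J}
\norm{J[g](t)-J[h](t)}_\infty\leq C\norm{g-h}_2,\qquad \norm{J[g](t)-J[g](s)}_\infty\leq C|t-s|\norm{g}_1 .
\end{equation}

For the particles, let $\varrho(z,z')$ be either the distance $|z-z'|$, as in \cite{BDM}, or $\min(1,|z-z'|)$. Let $\cP$ be the set of probability measures on $Q$ with finite second moment for $\varrho$, and $W_2$ the quadratic Wasserstein distance. With the second choice $\cP$ contains every probability measure and $W_2$ metrises weak convergence.
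\begin{itemize}
\item[(H4)] $K$ is bounded and Lipschitz. The coefficients $\sigma\geq\sigma_0>0$ and $\nu$ are measurable functions of $(t,z,m)\in\R_+\times Q\times\cP$, evaluated in \eqref{eq:V} at $m=f(t)$. The functions $\sigma$, $\gw\sigma$ and $\nu$ are bounded, and Lipschitz in $(z,m)$ uniformly in $t$.
\end{itemize}

\subsection{Kinetic point of view: strategy and results}

Let $\cD$ be the set of non-negative $g\in L^2(Q)$ with the same mass as $f_0$, with the $L^2$ topology. For $(t,g)\in\R_+\times\cD$ put
\[
\Lambda(t,g)=\sup_Q\frac{|\nu(g)|}{|J[g](t)|_\alpha}\in[0,\infty],\qquad\text{with }0/0=0 .
\]

\begin{theorem}\label{th:cauchy}
Assume {\rm(H1)--(H3)}, let $p\in[2,\infty]$, and suppose that
\begin{itemize}
\item[(i)] $f_0\in L^1\cap L^p$ is non-negative, with mass $M_0>0$;
\item[(ii)] $J_0:=\inf_Q|J[f_0](0)|_\alpha>0$.
\end{itemize}
There are $T_{\max}\in(0,\infty]$, independent of $p$, and a function $f$ on $[0,T_{\max})\times Q$ which, for each $T<T_{\max}$, is the only weak solution of \eqref{eq:V} on $[0,T]$. It is non-negative, has mass $M_0$ at all times, and lies in $L^\infty(0,T;L^p)\cap L^2(0,T;L^2_xH^1_\omega)$. One of the following holds:
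\begin{itemize}
\item[(a)] $T_{\max}=\infty$;
\item[(b)] $T_{\max}<\infty$, $f(t)$ converges in $L^2$ to some $f_*\in\cD$ as $t\uparrow T_{\max}$, and $\Lambda$ is unbounded on every neighbourhood of $(T_{\max},f_*)$.
\end{itemize}
In case {\rm(b)} we have $\alpha=0$, $\inf_Q|J[f](t)|\to0$, and
\begin{equation}\label{eq:blowup}
\lim_{t\uparrow T_{\max}}\ \sup_Q\frac{|\nu(f(t))|}{|J[f](t)|_\alpha}=+\infty,
\end{equation}
except that \eqref{eq:blowup} may fail if friction and flux vanish together, that is, if
\begin{equation}\label{eq:degenerate}
\inf_Q\big(|\nu(f_*)|+|J[f_*](T_{\max})|\big)=0 .
\end{equation}
\end{theorem}

\begin{remark}
This is \cite[Theorem 2.4]{BDM}, apart from two points at which the printed statement cannot hold literally.
\begin{itemize}
\item The printed alternative to (a) is \eqref{eq:blowup}, with $\nu$ in place of $|\nu|$ and without the exception. The absolute value is needed because $\nu$ may be negative. The exception is needed too, by the counterexample in Section \ref{sec:counter}. It cannot occur when $|\nu|$ has a positive lower bound, and (b) serves for all the global existence results of \cite{BDM}; see Section \ref{sec:global}.
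\item The printed time integrability on $[0,T_{\max})$ must be read locally, since a function of constant mass is not in $L^2(0,\infty;L^1)$. For $p<\infty$ our bounds also hold up to a finite $T_{\max}$.
\end{itemize}
\end{remark}

The strategy is to cap the quotient $|\nu|/|J|_\alpha$ at a level $n$. The capped equation has a global solution $f^n$, which solves \eqref{eq:V} as long as $\Lambda(t,f^n(t))\leq n$. Local existence and the criterion (b) then come from the same continuity argument.

\subsection{Microscopic point of view: strategy and results}

Given a function $a(t,z)>0$ and a field $b(t,z)$ tangent to the sphere, consider the It\^o equation for $Z=(X,V)$
\begin{equation}\label{eq:SDE}
dX=cV\,dt,\qquad dV=\big(\gw a-b-(d-1)aV\big)\,dt+\sqrt{2a}\,\mathbf P_{V^\perp}\,dB,
\end{equation}
with coefficients evaluated at $(t,Z_t)$. Its generator is $c\,\omega\cdot\nabla_x+\gw\cdot(a\gw)-b\cdot\gw$. In Stratonovich form the drift of $V$ is $\frac12\gw a-b$. This is the dynamics of \cite{BDM}, with the signs fixed so as to match \eqref{eq:V}.

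Fix $\eps>0$ and a locally Lipschitz map $\tau:\R^d\to\R^d$ such that $\tau(J)=J/|J|_\alpha$ when $|J|_\alpha\geq\eps$, for instance $\tau(J)=J/\max(|J|_\alpha,\eps)$. For a curve $m=(m_t)$ in $\cP$ put
\begin{equation}\label{eq:ab}
a=\sigma(t,z,m_t),\qquad b=\nu(t,z,m_t)\,\Pw\tau\big(J[m_t](t,z)\big).
\end{equation}
Take initial states $Z^i_0$ of law $f_0$ and Brownian motions $B^i$, all independent. The \emph{approximated particle system} $(Z^i)_{i\leq N}$ is \eqref{eq:SDE}--\eqref{eq:ab} with $m=\mu^N$. The \emph{auxiliary process} $\bar Z^i$ has the same datum and noise as $Z^i$, but $m_t=\mathrm{law}(\bar Z^i_t)$. The \emph{approximated kinetic equation} is \eqref{eq:V} with $\tau(J[f])$ in place of $\Psi[f]$.

\begin{theorem}\label{th:particles}
Assume {\rm(H4)} and let $f_0\in L^2\cap\cP$.
\begin{itemize}
\item[(i)] The approximated particle system and the auxiliary process have pathwise unique global solutions, with velocities in $\Sp$. On each $[0,T]$, $f^\eps(t)=\mathrm{law}(\bar Z^i_t)$ is the only $\cP$-valued weak solution of the approximated kinetic equation.
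\item[(ii)] For every $T>0$, as $N\to\infty$,
\[
\max_{i\leq N}\E\sup_{t\leq T}|Z^i_t-\bar Z^i_t|^2+\E\sup_{t\leq T}W_2^2\big(\mu^N_t,f^\eps(t)\big)\longrightarrow0 .
\]
\item[(iii)] Let $f$ be a $\cP$-valued weak solution of \eqref{eq:V} on $[0,T]$ with $|J[f]|_\alpha\geq c_*>\eps$. Then $f=f^\eps$ on $[0,T]$, and there is a sequence $\delta_N\to0$ such that
\[
\mathbb P\Big(\inf_{[0,T]\times Q}|J[\mu^N]|_\alpha>\eps\Big)\geq1-\frac{\delta_N}{c_*-\eps}.
\]
On this event the particles follow the exact dynamics, with $\Psi$ in place of $\tau(J)$.
\end{itemize}
\end{theorem}

\begin{remark}
If $f_0\in\cP$, the solution of Theorem \ref{th:cauchy} is $\cP$-valued by Proposition \ref{prop:linear}. By \eqref{eq:J}, $\inf_Q|J[f](t)|_\alpha$ is continuous in $t$. So (iii) applies to every $T$ before this infimum first vanishes, and to every $T$ if $\alpha>0$. This gives the mean-field results \cite[Theorems 2.10, 2.11, 2.14 and Corollary 2.12]{BDM}.
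\end{remark}

\section{The mesoscopic framework: proof of the Cauchy theory}\label{sec:kinetic}

\subsection{Linear equation}

Call $\beta\in C^2(\R)$ \emph{admissible} if $\beta(0)=\beta'(0)=0$ and $\beta''$ is bounded.

\begin{lemma}\label{lem:chain}
Every $u\in Y_T$ belongs to $C([0,T];L^2)$, and for admissible $\beta$
\begin{equation}\label{eq:chain}
\int_Q\beta(u(t))-\int_Q\beta(u(s))=\int_s^t\langle\cT u,\beta'(u)\rangle .
\end{equation}
In particular, by polarisation, $\frac d{dt}\int_Q u\phi=\langle\cT u,\phi\rangle+\langle\cT\phi,u\rangle$ for $u,\phi\in Y_T$.
\end{lemma}

\begin{proof}
The map $u\mapsto\beta'(u)$ is continuous on $L^2(0,T;\cV)$, because $\beta''$ is bounded and continuous. Let $u_k$ be mollifications of $u$ in $x$ alone. Mollification commutes with $\cT$, so $u_k\to u$ in $L^2(0,T;\cV)$ and $\cT u_k\to\cT u$ in $L^2(0,T;\cV')$. Since $\nabla_xu_k\in L^2$, we have $\partial_tu_k\in L^2(0,T;\cV')$ and $\int_Q\omega\cdot\nabla_x\beta(u_k)=0$. By the density statement (A1), the lemma therefore holds for $u_k$, and likewise for $w=u_k-u_l$. Taking $\beta(r)=r^2$ and averaging over $s$ gives
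\[
\sup_t\norm{w(t)}_2^2\leq T^{-1}\norm{w}^2_{L^2(0,T;\cV)}+2\norm{\cT w}_{L^2(0,T;\cV')}\norm{w}_{L^2(0,T;\cV)} .
\]
Thus $u_k\to u$ in $C([0,T];L^2)$, and \eqref{eq:chain} passes to the limit.
\end{proof}

Let $a$ be measurable with $\sigma_0\leq a\leq\sigma_\infty$, and let $b$ be a measurable tangent field with $|b|\leq b_\infty$. We consider
\begin{equation}\label{eq:L}
\cT u=\gw\cdot(a\gw u+bu),\qquad u(0)=f_0 .
\end{equation}

\begin{prop}\label{prop:linear}
For $f_0\in L^2$, equation \eqref{eq:L} has a unique solution $u\in Y_T$. If $\tilde u$ is the solution for coefficients $\tilde a,\tilde b$ with the same bounds, then, with $C=C(\sigma_0,b_\infty,T)$,
\begin{gather}
\sup_{t\leq T}\norm{u(t)}_2^2+\int_0^T\norm{\gw u}_2^2\leq C\norm{f_0}_2^2,\label{eq:energy}\\
\norm{u(t)-\tilde u(t)}_2^2\leq C\int_0^t\big\|(a-\tilde a)\gw u+(b-\tilde b)u\big\|_2^2 .\label{eq:stab}
\end{gather}
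If moreover $0\leq f_0\in L^1$, then $u(t)$ is non-negative, has the mass of $f_0$, and has a finite second moment if $f_0$ does. In that case
\[
\norm{u(t)}_p\leq e^{(p-1)b_\infty^2t/(4\sigma_0)}\norm{f_0}_p\quad(2<p<\infty),\qquad
\norm{u(t)}_\infty\leq e^{\delta t}\norm{f_0}_\infty\quad\text{if }|\gw\cdot b|\leq\delta .
\]
\end{prop}

\begin{proof}
\textbf{Step 1: Existence.} Let $\cX=L^2(0,T;\cV)$. For $\phi\in C_c^\infty([0,T)\times Q)$ define $A\phi\in\cX$ by
\[
(v,A\phi)_\cX=\int_0^T\!\!\int_Q-v\,\cT\phi+(a\gw v+bv)\cdot\gw\phi\qquad\text{for all }v\in\cX .
\]
With $\lambda=\sigma_0+b_\infty^2/\sigma_0$, an integration by parts and Young's inequality give
\[
e^{\lambda T}\norm{\phi}_\cX\norm{A\phi}_\cX\geq(e^{\lambda t}\phi,A\phi)_\cX\geq\tfrac12\norm{\phi(0)}_2^2+\tfrac{\sigma_0}2\norm{\phi}_\cX^2 .
\]
Hence $\norm{\phi(0)}_2\leq C\norm{A\phi}_\cX$, and $A\phi\mapsto\int_Qf_0\phi(0)$ is a well-defined bounded linear form on the range of $A$. By the Riesz theorem there is $u\in\cX$ with $(u,A\phi)_\cX=\int_Qf_0\phi(0)$ for all $\phi$. This says that $u$ solves the equation in distributions, so that $u\in Y_T$, and that $u(0)=f_0$.

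\smallskip
\textbf{Step 2: Energy estimates.} If $w\in Y_T$ and $\cT w=\gw\cdot(a\gw w+bw+E)$ for a tangent field $E\in L^2$, Lemma \ref{lem:chain} and Young's inequality give
\[
\frac d{dt}\norm{w}_2^2+\sigma_0\norm{\gw w}_2^2\leq\frac2{\sigma_0}\big(b_\infty^2\norm{w}_2^2+\norm{E}_2^2\big).
\]
Apply Gr\"onwall's lemma. The choice $w=u$, $E=0$ gives \eqref{eq:energy} and uniqueness. The choice $w=u-\tilde u$, with coefficients $\tilde a,\tilde b$ and $E=(a-\tilde a)\gw u+(b-\tilde b)u$, gives \eqref{eq:stab}.

\smallskip
\textbf{Step 3: Sign and $L^p$ bounds.} For convex admissible $\beta$,
\[
\frac d{dt}\int_Q\beta(u)=-\int_Q\beta''(u)\,\gw u\cdot(a\gw u+bu)\leq\frac{b_\infty^2}{4\sigma_0}\int_Qu^2\beta''(u).
\]
Take $\beta''(r)=\min(r_\pm,R)^{p-2}$ with any $2<p<\infty$. Since $\beta''(\theta r)\geq\theta^{p-2}\beta''(r)$ for $\theta\in[0,1]$, Taylor's formula gives $r^2\beta''(r)\leq p(p-1)\beta(r)$, and Gr\"onwall's lemma applies. With the negative part $r_-$ we get $u\geq0$. With $r_+$ and $R\to\infty$ we get the $L^p$ bound.

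For the $L^\infty$ bound put $w=e^{-\delta t}u$, and take a convex admissible $\beta$ that vanishes exactly on $(-\infty,\norm{f_0}_\infty]$. Discard the diffusion term and integrate the drift term by parts. Since $0\leq r\beta'(r)-\beta(r)\leq r\beta'(r)$,
\[
\frac d{dt}\int_Q\beta(w)\leq\int_Q\big(w\beta'(w)-\beta(w)\big)\gw\cdot b-\delta\int_Qw\beta'(w)\leq0 .
\]
So $\beta(w)=0$ at all times.

\smallskip
\textbf{Step 4: Mass and moment.} Let $\chi\in H^1(\Omega)$ be positive with $|\nabla\chi|\leq\eta\chi$. Then
\[
\Big|\frac d{dt}\int_Qu\chi\Big|=c\Big|\int_Qu\,\omega\cdot\nabla\chi\Big|\leq c\eta\int_Qu\chi,\qquad\text{so}\qquad e^{-c\eta t}\int_Qf_0\chi\leq\int_Qu(t)\chi\leq e^{c\eta t}\int_Qf_0\chi .
\]
On the torus take $\chi=1$. On $\R^d$ take $\chi=e^{-|x|/R}$, $\eta=1/R$ for the mass and $\chi=(1+|x|^2)e^{-|x|/R}$, $\eta=2$ for the moment, and let $R\to\infty$.
\end{proof}

\subsection{The nonlinear Cauchy theory}

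We now assume (H1)--(H3) and condition (i) of Theorem \ref{th:cauchy}. Suppose that $u,\tilde u$ solve \eqref{eq:L} with $a=\sigma(g)$, $\tilde a=\sigma(h)$ and bounded drifts such that $\|b(t)-\tilde b(t)\|_\infty\leq L\norm{g(t)-h(t)}_2$. Then \eqref{eq:stab}, (H2) and \eqref{eq:energy} give
\begin{equation}\label{eq:volterra}
\norm{u(t)-\tilde u(t)}_2^2\leq 2C\Big(\sigma_{\rm lip}^2\int_0^T\norm{\gw u}_2^2+L^2\sup_{s\leq T}\norm{u(s)}_2^2\Big)\int_0^t\norm{g-h}_2^2\leq C'\int_0^t\norm{g-h}_2^2 ,
\end{equation}
where $C'$ depends only on $\sigma_0$, $\sigma_{\rm lip}$, $b_\infty$, $L$, $T$ and $\norm{f_0}_2$.

\begin{prop}\label{prop:global}
Let $F:\R\times\R^d\to\R^d$ be locally Lipschitz. For every $T>0$ the equation
\[
\cT f=\gw\cdot\big(\sigma(f)\gw f+f\,\Pw F(\nu(f),J[f])\big),\qquad f(0)=f_0,
\]
has a unique weak solution on $[0,T]$. It takes values in $\cD$ and is bounded in $L^p$.
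\end{prop}

\begin{proof}
The set of $g\in C([0,T];L^2)$ with $\sup_t\norm{g(t)}_1\leq M_0$ is closed, by Fatou's lemma. On it, $(\nu(g),J[g])$ stays in a fixed compact set, where $F$ is bounded and Lipschitz. Let $\Phi(g)$ solve \eqref{eq:L} with $a=\sigma(g)$ and $b=\Pw F(\nu(g),J[g])$. By Proposition \ref{prop:linear}, $\Phi$ maps this set to itself. By (H3) and \eqref{eq:J}, inequality \eqref{eq:volterra} applies, and iterating it gives
\[
\sup_{t\leq T}\norm{\Phi^k(g)-\Phi^k(h)}_2^2\leq\frac{(C'T)^k}{k!}\sup_{t\leq T}\norm{g-h}_2^2 .
\]
A power of $\Phi$ is thus a contraction, and $\Phi$ has a fixed point $f$. Its drift is uniformly Lipschitz in $\omega$, so Proposition \ref{prop:linear} gives the stated properties, including for $p=\infty$. Any other weak solution is bounded in $L^2$, so its flux is bounded. It equals $f$ by \eqref{eq:volterra} and Gr\"onwall's lemma.
\end{proof}

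The singularity is handled by the next lemma. For $n\geq1$ define
\[
F_n(\nu,J)=\frac{\nu J}{\max(|J|_\alpha,|\nu|/n)},\qquad F_n(0,0)=0 .
\]

\begin{lemma}\label{lem:algebra}
$F_n$ is locally Lipschitz. Moreover, let $(J,\Psi)$ and $(J',\Psi')$ satisfy \eqref{eq:Psi}. If $|\nu|\leq n|J|_\alpha$, then $F_n(\nu,J)=\nu\Psi$ and, for every $\nu'\in\R$,
\begin{equation}\label{eq:onesided}
|\nu\Psi-\nu'\Psi'|\leq2\max(1,|J'|)\big(|\nu-\nu'|+n|J-J'|\big).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $J=D\psi$, $J'=D'\psi'$ and $|\nu|\leq nD$. From $D(\psi-\psi')=J-J'+(D'-D)\psi'$ we get
\[
|\nu\psi-\nu'\psi'|\leq|\psi'||\nu-\nu'|+n|J-J'|+n|\psi'||D-D'| .
\]
The choice $D=|J|_\alpha$, $D'=|J'|_\alpha$ gives \eqref{eq:onesided}. Taking for $D,D'$ the denominators of $F_n$ (and $\psi=0$ if $D=0$, likewise for $\psi'$) gives the same bound for $|F_n(\nu,J)-F_n(\nu',J')|$, for all arguments. The identity $F_n=\nu\Psi$ is clear.
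\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cauchy}]
Let $f^n$ be the global solution given by Proposition \ref{prop:global} for $F=F_n$. Call $T\geq0$ \emph{good} if, for some $n$, we have $\Lambda(t,f^n(t))\leq n$ for all $t\in[0,T]$. By (ii), $0$ is good. Let $T_{\max}$ be the supremum of the good times. It does not depend on $p$.

\smallskip
\textbf{Step 1: Existence and uniqueness up to a good time.} If $T>0$ is good, the corresponding $f^n$ solves \eqref{eq:V} on $[0,T]$, by Lemma \ref{lem:algebra}. Let $g$ be any weak solution of \eqref{eq:V} on $[0,T]$. It is bounded in $L^2$, so $J[g]$ is bounded, and \eqref{eq:onesided} gives at each time
\[
\norm{\nu(f^n)\Psi[f^n]-\nu(g)\Psi[g]}_\infty\leq L\norm{f^n-g}_2 .
\]
No lower bound on $|J[g]|$ is needed here. By \eqref{eq:volterra} and Gr\"onwall's lemma, $g=f^n$. These solutions therefore define one function $f$ on $[0,T_{\max})$. Its sign, mass and integrability are given by Proposition \ref{prop:global}.

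\smallskip
\textbf{Step 2: If $T_{\max}<\infty$, then (b) holds.} If $T_{\max}=0$ put $f_*=f_0$. Otherwise, $f$ solves \eqref{eq:L} with a drift bounded by $\nu_\infty\max(1,M_0\sup|K|)$ on all of $[0,T_{\max})$. By Proposition \ref{prop:linear} it extends continuously to $T_{\max}$, with a value $f_*\in\cD$.

Suppose that $\Lambda$ is bounded on a neighbourhood $U$ of $(T_{\max},f_*)$. The curve $(t,f(t))$ lies in $U$ from some good time on. Hence a single $n$ bounds $\Lambda$ both on $U$ and along the whole curve. Then $f$ solves the equation of $f^n$, so $f=f^n$ on $[0,T_{\max}]$. By continuity $(t,f^n(t))$ remains in $U$ for a while after $T_{\max}$. This gives a good time larger than $T_{\max}$, a contradiction.

\smallskip
\textbf{Step 3: Conclusion.} Let $T_{\max}<\infty$. By \eqref{eq:J}, $j(t,g)=\inf_Q|J[g](t)|_\alpha$ is continuous on $\R_+\times\cD$. Since $\Lambda\leq\nu_\infty/j$ where $j>0$, Step 2 forces $j(T_{\max},f_*)=0$. Thus $\alpha=0$ and, by (ii), $T_{\max}>0$. Finally, if \eqref{eq:degenerate} fails, there is $\kappa>0$ such that $|\nu(f(t))|+|J[f](t)|\geq\kappa$ on $Q$ for $t$ near $T_{\max}$. Then $1+\Lambda(t,f(t))\geq\kappa/j(t,f(t))\to\infty$, which is \eqref{eq:blowup}.
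\end{proof}

\subsection{Complements on the time of existence}

The proof of Theorem \ref{th:cauchy} is complete. This subsection compares its criterion with that of \cite{BDM}.

\subsubsection{Global solutions and an explicit time}\label{sec:global}

Case (b) is impossible if $\alpha>0$, or if $|\nu(g)|\leq C|J[g]|$ for all $g\in\cD$, or if $\inf_Q|J[f]|$ cannot tend to zero in finite time. Each example of global existence in \cite[Section 3.3.1]{BDM} is of one of these three kinds.

An explicit time, as in \cite{BDM}, can be read off afterwards under the regularity used there. Let $\alpha=0$, let $\gw\sigma(f)$ be bounded, and let $K$ be Lipschitz and $W^{2,\infty}$ in $\omega_*$. Test \eqref{eq:V} with $K(t,z,\cdot)$, inserting on $\R^d$ a factor $e^{-|x_*|/R}$ and letting $R\to\infty$. This gives $|\partial_tJ[f]|\leq K_\infty M_0$, where
\[
K_\infty=\sup\big(|\partial_tK|+c|\nabla_{x_*}K|+\sigma_\infty|\Delta_{\omega_*}K|+(\nu_\infty+\sup|\gw\sigma(f)|)\,|\nabla_{\omega_*}K|\big).
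\]
Hence $T_{\max}\geq J_0/(K_\infty M_0)$, and for smaller $T$ one may take $c_*=J_0-K_\infty M_0T$ in Theorem \ref{th:particles}.

\subsubsection{The exceptional case occurs}\label{sec:counter}

Take $\Omega=\T^2$ of unit area, $\alpha=0$, $\sigma=1$ and
\[
K=\big((1-t)_+,\ \omega_{*,2}\big),\qquad\nu(g)=-\min\Big\{1,\Big(\frac1{2e}-\int_Q\omega_1g\Big)_+\Big\},\qquad f_0=\frac{1+\omega_1}{2\pi}.
\]
These data satisfy the hypotheses of \cite[Theorem 2.4]{BDM}. The solution without drift is $h(t)=(1+e^{-t}\omega_1)/2\pi$. As $\int_Q\omega_1h(t)=e^{-t}/2$, we have $\nu(h(t))=0$ exactly when $t\leq1$.

Let $f^\pm$ be the global solutions of Proposition \ref{prop:global} for $F(\nu,J)=\pm\nu e_2$. By uniqueness $f^\pm=h$ on $[0,1]$, where the friction is $0$ and the flux is $(1-t,0)$. The functions $m^\pm=\pm\int_Q\omega_2f^\pm$ satisfy
\[
\frac{d}{dt}m^\pm=-m^\pm+|\nu(f^\pm)|\int_Q\omega_1^2f^\pm,\qquad m^\pm(1)=0 .
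\]
The last integral is positive. Also, $\nu(f^\pm)$ cannot vanish on an interval $[1,1+\delta]$, since then $f^\pm=h$ there. So for $t>1$ we have $m^\pm>0$, $J[f^\pm]=\pm m^\pm e_2$ and $\Psi[f^\pm]=\pm e_2$.

Thus $f^+$ and $f^-$ both solve \eqref{eq:V}, their flux vanishes only at the instant $t=1$, and they differ for all $t>1$. A solution can therefore be unique on $[0,T_{\max})$ only if $T_{\max}\leq1$. But then the quotient in \eqref{eq:blowup} is identically zero, so neither (a) nor \eqref{eq:blowup} holds.

\section{Mean-field limit: proofs of the particle results}\label{sec:particles}

\subsection{The diffusion with given coefficients}

Call $(a,b)$ \emph{regular} if $a\geq\sigma_0$ and $\gamma=(a,\gw a,b)$ is measurable, bounded, and Lipschitz in $z$ uniformly in $t$. For regular coefficients, \eqref{eq:SDE} has a pathwise unique global solution in $Q$. Indeed, extend the coefficients of the equation for $V$ homogeneously of degree one in $V$, cut the system off smoothly outside $\frac12\leq|V|\leq2$, and apply (A2). Inside this annulus It\^o's formula gives
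\[
d|V|^2=|V|^2\big(-2(d-1)a+2a\operatorname{tr}\mathbf P_{V^\perp}\big)\,dt=0,
\]
so $V$ stays on the sphere.

Let $Z,\tilde Z$ be solutions with the same datum and noise, for regular coefficients $\gamma,\tilde\gamma$. These may be random and progressively measurable, with deterministic bounds and Lipschitz constants. On the torus, lift the positions to $\R^d$. Then $|Z-\tilde Z|\leq2cT+2$ on $[0,T]$, and the inequalities of Cauchy--Schwarz, Doob and Gr\"onwall give
\begin{equation}\label{eq:SDEstab}
\E\sup_{s\leq t}|Z_s-\tilde Z_s|^2\leq C\,\E\int_0^t|\gamma-\tilde\gamma|^2(s,Z_s)\,ds,\qquad t\leq T .
\end{equation}

\begin{lemma}\label{lem:law}
Let $(a,b)$ be regular and deterministic, and let $Z_0$ have density $f_0\in L^2$. Then $Z_t$ has density $u(t)$, where $u$ solves \eqref{eq:L}.
\end{lemma}

\begin{proof}
Fix $t$ and $\varphi\in C_c^\infty(Q)$. Suppose first that $a,b$ are smooth with bounded derivatives. By (A2), $\phi(s,z)=\E[\varphi(Z_t)\mid Z_s=z]$ is a classical solution of $\cT\phi+\gw\cdot(a\gw\phi)-b\cdot\gw\phi=0$. It has compact support, because the speed is $c$. By Lemma \ref{lem:chain}, $\int_Qu\phi$ is constant in time, so $\int_Qu(t)\varphi=\E\varphi(Z_t)$.

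In general, mollify in $(t,x)$ and over rotations of the sphere. This gives smooth coefficients, regular with uniform constants, such that $\gamma_k(s,z)\to\gamma(s,z)$ for almost every $s$ and every $z$. The right-hand sides of \eqref{eq:stab} and \eqref{eq:SDEstab} tend to zero by dominated convergence, so the identity passes to the limit.
\end{proof}

\subsection{Proof of Theorem \ref{th:particles}}

Under (H4), $J[m](t,z)$ is bounded and Lipschitz in $(z,m)$, for either choice of $\varrho$. So the coefficients \eqref{eq:ab} are regular with constants independent of $m$, and Lipschitz in $m$. If $Z[m]$ denotes the corresponding solution, \eqref{eq:SDEstab} becomes
\begin{equation}\label{eq:coupling}
\E\sup_{s\leq t}|Z_s[m]-Z_s[m']|^2\leq C\int_0^t\E\,W_2^2(m_s,m'_s)\,ds .
\end{equation}

\textbf{Step 1: Well-posedness.} The empirical measure is a Lipschitz function of the $N$ states. The particle system therefore has Lipschitz coefficients on $Q^N$, and the extension argument above applies to it, with $\mu^N$ computed from the normalised velocities.

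The map $m\mapsto(\mathrm{law}\,Z_t[m])_{t\leq T}$ sends measurable curves in $\cP$ into the complete space $C([0,T];\cP)$, since the paths are continuous and $|Z_t-Z_0|\leq cT+2$. By \eqref{eq:coupling} one of its powers is a contraction, so it has exactly one fixed point $f^\eps$. Its fixed points are by definition the laws of auxiliary processes. By Lemma \ref{lem:law} they are also exactly the $\cP$-valued weak solutions of the approximated kinetic equation. This proves (i).

\smallskip
\textbf{Step 2: Convergence.} Let $\bar\mu^N_t$ be the empirical measure of the $\bar Z^i_t$, and set
\[
e_N(t)=\E\sup_{s\leq t}W_2^2(\mu^N_s,f^\eps(s)),\qquad\eta_N=\E\sup_{s\leq T}W_2^2(\bar\mu^N_s,f^\eps(s)).
\]
The paths $\bar Z^i$ are independent and identically distributed in $C([0,T];Q)$, with finite second moment for the distance $\sup_t\varrho$. By (A3) their empirical measure converges almost surely to their law, for the Wasserstein distance on path space. The square of that distance is at most $C(1+\frac1N\sum_i\varrho(Z^i_0,z_0)^2)$ for a fixed $z_0\in Q$, so it is uniformly integrable. It also dominates the supremum in $\eta_N$. Hence $\eta_N\to0$.

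The triangle inequality and \eqref{eq:coupling} give
\[
e_N(t)\leq2\eta_N+\frac2N\sum_{i=1}^N\E\sup_{s\leq t}|Z^i_s-\bar Z^i_s|^2\leq2\eta_N+2C\int_0^te_N(s)\,ds .
\]
So $e_N(T)\leq2e^{2CT}\eta_N\to0$, and one more use of \eqref{eq:coupling} proves (ii).

\smallskip
\textbf{Step 3: The flux of the particles.} In (iii), $f$ solves the approximated equation, so $f=f^\eps$. Therefore $|J[\mu^N_t]|_\alpha\geq c_*-C\,W_2(\mu^N_t,f^\eps(t))$ on $Q$. Markov's inequality gives the claim with $\delta_N=C\sqrt{e_N(T)}$. \qed

\subsection{Proof of Theorem \ref{th:intro}}

Take $\alpha=0$ and $\varrho=\min(1,|z-z'|)$. Then (H4) holds and $f_0\in L^2\cap\cP$. Let $3\eps=\inf_Q|J[f_0](0)|$. Since $f^\eps$ is continuous for $W_2$, there is $T>0$ such that $|J[f^\eps]|\geq2\eps$ on $[0,T]$. So $f^\eps$ solves \eqref{eq:classical} there. Proposition \ref{prop:linear} gives the $L^p$ bound, and Theorem \ref{th:particles} gives the assertions about the agents.

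Let $g$ be another weak solution on $[0,T]$. Its drift is bounded by $|\nu|$, so by Proposition \ref{prop:linear} each $g(t)$ is a probability density. Being continuous in $L^2$, the curve $g$ is then weakly continuous, and so $\inf_Q|J[g](t)|$ is continuous. Until this infimum first reaches $\eps$, $g$ solves the approximated equation and equals $f^\eps$. As $|J[f^\eps]|\geq2\eps$, the value $\eps$ is not reached in $[0,T]$, and $g=f^\eps$. \qed

\appendix
\section{Classical results used}

\begin{itemize}
\item[(A1)] The Hilbert space $\{u\in L^2(0,T;\cV):\partial_tu\in L^2(0,T;\cV')\}$ embeds continuously in $C([0,T];L^2)$, and $C^1([0,T];\cV)$ is dense in it \cite[Chapter 1]{LM}.
\item[(A2)] An It\^o equation in $\R^k$ whose coefficients are measurable, bounded and uniformly Lipschitz in space has a pathwise unique global solution. Suppose that the coefficients and $\varphi$ are also smooth, and bounded together with their derivatives. Then $\phi(s,z)=\E[\varphi(Z_t)\mid Z_s=z]$ is $C^{1,2}$ and solves $\partial_s\phi+\mathcal L_s\phi=0$, where $\mathcal L_s$ is the generator. No ellipticity is required \cite[Chapter 5]{Fri}.
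\item[(A3)] Over a complete separable metric space, $(\cP,W_2)$ is complete, and convergence for $W_2$ is weak convergence together with convergence of the second moment \cite[Chapter 6]{Vil}. The empirical measures of an independent, identically distributed sequence almost surely converge weakly to the common law \cite[Theorem 11.4.1]{Dud}. By the strong law of large numbers they then converge for $W_2$ if that law is in $\cP$.
\end{itemize}

\end{document}
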